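\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cC{\mathcal{C}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tq}{t_{\mathrm{Q}}}
\newcommand{\dquen}{d_{\mathrm{Q}}}
\newcommand{\tmov}{t_{\mathrm{mov}}}
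\newcommand{\tenv}{t_{\mathrm{env}}}
\newcommand{\tsp}{t_{\mathrm{sp}}}
\newcommand{\thit}{t_{\mathrm{hit}}}
\newcommand{\tcov}{t_{\mathrm{cov}}}
\newcommand{\taucov}{\tau_{\mathrm{cov}}}

\begin{document}
\title{\bf Mixing on the dynamical random cluster model\\ via hitting times of large sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a random walk on the torus $\Z_n^d$ that may only cross open edges, while the edges follow the Glauber dynamics of the random cluster model at rate $\mu\le1$. We show that the mixing time is of order $n^2/\mu$ for all $q\ge1$ and all $p<p_c$. This was known only for $q=1$ and for small $p$. The quenched mixing time has the same order, which is new even for dynamical percolation. The proof identifies quenched mixing with the hitting time of large moving sets. It also bounds mixing, hitting and cover times on any finite graph, using nothing about the environment except the rates at which single edges open and close.
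\newline
MSC 2020 \emph{subject classifications.} Primary 60K37, 60J27; secondary 60K35.
\end{abstract}

\section{Introduction}
A random walk on an evolving graph learns about the edges near it, and so its position is not a Markov chain. When the edges evolve independently, one can wait until this knowledge has been erased and then use regeneration times. This is much harder when the edges interact. Here we take a different route, through hitting times of large sets, and use it to find the mixing time of the walk on the dynamical random cluster model in the whole subcritical phase (Theorem~\ref{thm:fk}).

Let $G=(V,E)$ be a finite connected simple graph with at least two vertices, and let $\pi(x)=\deg(x)/(2|E|)$. An \textbf{environment} is a continuous time Markov chain $\eta=(\eta_t)_{t\ge0}$ on a finite set $\Omega$, each state $\omega$ of which declares every edge $e$ open ($\omega(e)=1$) or closed ($\omega(e)=0$). At rate $1$ the walk $X$ picks a uniform neighbour, and it moves there if the connecting edge is open. The walk has no influence on the environment. We write $\P_{x,\omega}$ for the law of $(X,\eta)$ started from $(x,\omega)$, $\P_\omega$ for the law of $\eta$, and $\P^\eta_x$ for the law of $X$ given the whole trajectory $\eta$.

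If $\eta$ is irreducible with stationary distribution $\nu$, then $\pi\otimes\nu$ is stationary for the pair. With $\|\cdot\|$ denoting total variation distance, the mixing time of the pair and the \textbf{quenched} mixing time of the walk are
\begin{align*}
\tmix&=\inf\Big\{t:\ \max_{x,\omega}\|\P_{x,\omega}((X_t,\eta_t)\in\cdot)-\pi\otimes\nu\|\le\tfrac14\Big\},\\
\tmix(\epsilon,\eta)&=\inf\Big\{t:\ \max_x\|\P^\eta_x(X_t\in\cdot)-\pi\|\le\epsilon\Big\}.
\end{align*}
We abbreviate $\tmix(1/4,\eta)$ to $\tmix(\eta)$.

In the \textbf{dynamical random cluster model} with parameters $p\in(0,1)$ and $q,\mu>0$ we have $\Omega=\{0,1\}^E$, and each edge is updated at rate $\mu$. It becomes open with probability $p$ if its endpoints are joined by a path of other open edges, and with probability $p/(p+q(1-p))$ if they are not. This chain is reversible with respect to the random cluster measure. The case $q=1$ is dynamical percolation. Let $p_c(q,d)$ be the critical point of the random cluster model on $\Z^d$.

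\begin{theorem}\label{thm:fk}
Let $d\ge2$, $q\ge1$ and $0<p<p_c(q,d)$. There are positive constants $c$ and $C$, depending only on $d,p,q$, such that for all $n\ge3$ and $\mu\in(0,1]$ the walk on the dynamical random cluster model on $\Z_n^d$ satisfies
\[
\frac{cn^2}{\mu}\le\tmix\le\frac{Cn^2}{\mu}
\qquad\text{and}\qquad
\frac{cn^2}{\mu}\le\max_\omega\E_\omega[\tmix(\eta)]\le\frac{Cn^2}{\mu}.
\]
\end{theorem}

\begin{remark}\rm{
For $q=1$ the first assertion is due to Peres, Stauffer and Steif~\cite{PStS}. Lelli and Stauffer~\cite{LS} introduced the walk for general $q$. By a multi-scale non-Markovian coupling they proved $\tmix\le Cn^2/\mu$ for sufficiently small $p$, which left the rest of the subcritical phase open. See~\cite{GGM} for recent work on the model on other graphs. The upper bounds are the new part of Theorem~\ref{thm:fk}. Lower bounds of this order appear in~\cite{PStS,LS}, and we include a short proof of ours.
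}\end{remark}

Our estimates for the walk use only the following property of the environment.

\begin{definition}\rm{
Let $a>0$ and $b\ge0$. We call $\eta$ an \textbf{$(a,b)$-environment} if, in every state, each closed edge opens at total rate at least $a$ and each open edge closes at total rate at most $b$. We then set
\[
\kappa=\frac{a}{4+a+b}.
\]
}\end{definition}

Such an environment need not be reversible or irreducible, and many edges may change at once. In the dynamical random cluster model we can take $a=\mu\min\{p,\,p/(p+q(1-p))\}$ and $b=\mu$. Thus $\kappa$ is of order $\mu$ when $\mu\le1$, whatever $p$ and $q$ are.

\begin{theorem}\label{thm:torus}
For every $d\ge1$ there is a constant $C_d$ such that for all $n\ge3$, every $(a,b)$-environment on $\Z_n^d$ and all $\epsilon\in(0,1/2]$,
\[
\max_\omega\P_\omega\left(\tmix(\epsilon,\eta)>\frac{C_d\,n^2\log(1/\epsilon)}{\kappa}\right)\le\epsilon .
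\]
\end{theorem}

\begin{remark}\rm{
For dynamical percolation, Peres, Sousi and Steif~\cite{PSoS18} showed that large sets are hit in expected time $O(n^2/\mu)$. For quenched mixing from one given vertex they obtained the bound $Cn^2\log(1/\epsilon)/\mu^4$. Theorem~\ref{thm:torus} replaces $\mu^4$ by the correct factor $\mu$, and it handles all starting vertices simultaneously. For supercritical $p$ and small $\mu$ mixing can be much faster; see~\cite{PSoS20}.
}\end{remark}

We now turn to general graphs. Define
\[
\dquen(t)=\max_{x,\omega}\E_\omega\big[\|\P_x^\eta(X_t\in\cdot)-\pi\|\big]
\quad\text{and}\quad
\tq=\min\{k\in\N:\ \dquen(k)\le1/4\}.
\]
Peres and Sousi~\cite{PS}, and independently Oliveira~\cite{O}, proved that a reversible chain mixes in about the time it needs to hit the worst large set. Given $\eta$, our walk is not time homogeneous, and the equivalence can fail (Example~\ref{ex:matching}). It is restored once the set may move with the environment.

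Let $\cF_t=\sigma(\eta_s:s\le t)$. A \textbf{target} is a sequence $A=(A_k)_{k\ge0}$ of random subsets of $V$ such that $A_k$ is $\cF_k$-measurable. We call it \textbf{$\alpha$-large} if $\pi(A_k)\ge\alpha$ for all $k$. Let $\tau_A$ be the first integer $k\ge0$ with $X_k\in A_k$, and put
\[
\tmov(\alpha)=\sup\{\E_{x,\omega}[\tau_A]:\ x\in V,\ \omega\in\Omega,\ A\text{ is an $\alpha$-large target}\}.
\]

\begin{theorem}\label{thm:mov}
For each $\alpha\in(0,1/2)$ there are positive constants $c_\alpha$ and $C_\alpha$ such that every environment on every graph satisfies
\[
c_\alpha\tmov(\alpha)\le\tq\le C_\alpha\tmov(\alpha).
\]
\end{theorem}

The proof adapts the main idea of~\cite[Section~6]{PS}: stationarity forces a level set of the transition probabilities to be large, and a walk that has not mixed must be slow to reach this set. For time homogeneous chains and deterministic moving sets, the equivalence was proved by Sousi and Winkler~\cite{SW}.

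Our last theorem compares $X$ with simple random walk on $G$. Let $\thit$ and $\tcov$ be the maximal expected hitting and cover times of simple random walk. Write
\[
\cE(f)=\frac1{2|E|}\sum_{xy\in E}(f(x)-f(y))^2,
\qquad
\Lambda(r)=\min\left\{\frac{\cE(f)}{\|f\|_2^2}:\ 0<\pi(f\ne0)\le r\right\},
\]
where norms of functions are taken with respect to $\pi$. Let $J\ge1$ be the largest integer with $2^{-J}\ge\min_x\pi(x)$, and set
\[
\tsp=\sum_{j=1}^J\frac1{\Lambda(2^{-j})}.
\]
Up to constants, this is the spectral profile bound of Goel, Montenegro and Tetali~\cite{GMT} on the mixing time of simple random walk. Finally, let $\tau_y$ be the first time $X$ visits $y$, and let $\taucov=\max_y\tau_y$.

\begin{theorem}\label{thm:compare}
There is a universal constant $C$ such that for every graph, every $(a,b)$-environment and all $x,y,\omega$,
\[
\tq\le\frac{C\tsp}{\kappa},\qquad
\E_{x,\omega}[\tau_y]\le\frac{C\thit}{\kappa},\qquad
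\E_{x,\omega}[\taucov]\le\frac{C\tcov}{\kappa}.
\]
\end{theorem}

\begin{remark}\rm{
For dynamical percolation with $\mu\le1$ we have $\kappa\ge\mu p/5$. For that model Hermon and Sousi~\cite{HS} used regeneration times to prove annealed comparison inequalities for hitting and mixing times. Theorem~\ref{thm:compare} needs no independence between edges, and its mixing bound is quenched. The comparison of cover times was left open in~\cite{HS}. Markering~\cite{M} found the order of the cover time for subcritical dynamical percolation on the torus.
}\end{remark}

\section{Preliminaries and further estimates}\label{sec:prel}
This section fixes notation, states the estimates proved later, and derives Theorems~\ref{thm:fk}, \ref{thm:torus} and~\ref{thm:compare} from them. Theorem~\ref{thm:mov} is proved in Section~\ref{sec:moving}. We write $f\lesssim g$ if $f\le Cg$, and $f\asymp g$ if also $g\lesssim f$. Constants are universal, except that on the torus they may depend on $d$, and for the random cluster model also on $p$ and $q$.

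For $\omega\in\Omega$ let
\begin{align*}
L_\omega f(x)&=\frac1{\deg(x)}\sum_{y\sim x}\omega(xy)(f(y)-f(x)),\\
\cE_\omega(f)&=-\langle f,L_\omega f\rangle=\frac1{2|E|}\sum_{xy\in E}\omega(xy)(f(x)-f(y))^2 .
\end{align*}
The operator $L_\omega$ is self-adjoint on $L^2(\pi)$ with spectrum in $[-2,0]$. Hence
\begin{equation}\label{eq:bounded}
\|L_\omega f\|_2^2\le2\cE_\omega(f)\quad\text{and}\quad\cE_\omega(f)\le2\var_\pi(f)\le2\|f\|_2^2 .
\end{equation}
Given $\eta$, the density $h_t$ of the law of $X_t$ with respect to $\pi$ solves $h_t'=L_{\eta_t}h_t$. So $h_t=Q_{s,t}h_s$, where $Q_{s,t}$ is a finite product of operators $e^{uL_\omega}$. The operator $Q_{s,t}$ preserves order, constants and $\pi$-averages. In particular the quenched distance to $\pi$ is non-increasing in time, and so is $\dquen$.

\begin{claim}\label{cl:submult}
For all $s,t\ge0$ we have $\dquen(s+t)\le2\dquen(s)\dquen(t)$. In particular $\dquen(m\tq)\le2^{-m-1}$ for every integer $m\ge1$.
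\end{claim}

\begin{proof}[\textbf{Proof}]
Let $\sigma=\P^\eta_x(X_s\in\cdot)-\pi$, and let $P$ be the quenched transition matrix from time $s$ to time $s+t$. Since $\sigma$ has total mass zero,
\[
\P^\eta_x(X_{s+t}\in\cdot)-\pi=\sigma P=\sum_y\sigma(y)\big(P(y,\cdot)-\pi\big).
\]
Now use $\sum_y|\sigma(y)|=2\|\sigma\|$ and $\E[\|P(y,\cdot)-\pi\|\mid\cF_s]\le\dquen(t)$.
\end{proof}

Averaging over $\eta$ shows that
\begin{equation}\label{eq:product}
\|\P_{x,\omega}((X_t,\eta_t)\in\cdot)-\pi\otimes\P_\omega(\eta_t\in\cdot)\|\le\dquen(t).
\end{equation}
Suppose that $\eta$ is irreducible, with mixing time $\tenv$. From time $2\tenv$ onwards its law is within $1/8$ of $\nu$. Therefore
\begin{equation}\label{eq:joint}
\tenv\le\tmix\le2\max\{\tq,\tenv\}.
\end{equation}

The next proposition is the main estimate of the paper. We prove it in Section~\ref{sec:norm}.

\begin{proposition}\label{prop:mov}
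For every $(a,b)$-environment and every $\alpha\in(0,1)$,
\[
\tmov(\alpha)\lesssim\frac{\tsp}{\alpha\kappa}.
\]
\end{proposition}

In the definition of $\dquen$, the maximum over $x$ is outside the expectation. Moving it inside by a union bound would cost a factor $\log|V|$ in time. The following proposition, proved in Section~\ref{sec:all}, avoids this loss on the torus.

\begin{proposition}\label{prop:all}
Consider an $(a,b)$-environment and let $t_0=\frac{12}{\kappa}\sum_{j=1}^J j/\Lambda(2^{-j})$. For all $\omega$ and all $t\ge0$,
\[
\E_\omega\Big[\max_x\|\P^\eta_x(X_{t_0+t}\in\cdot)-\pi\|\Big]\le16\sqrt{\dquen(t)}.
\]
\end{proposition}

In Section~\ref{sec:cover} we treat hitting and cover times when $X_0$ has law $\pi$.

\begin{lemma}\label{lem:stationary}
For every $(a,b)$-environment and all $y$, $\omega$ and $t>0$,
\[
\P_{\pi,\omega}(\tau_y>t)\le\sqrt2\exp\left(-\frac{\kappa t}{8\thit}\right)
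\quad\text{and}\quad
\P_{\pi,\omega}(\taucov>t)\lesssim\sqrt{\frac{\tcov}{\kappa t}}.
\]
\end{lemma}

Let $R(x,y)$ be the commute time of simple random walk between $x$ and $y$, and let $R_*=\max_{x,y}R(x,y)$, so that $R_*\le2\thit$. By the commute time identity and the Dirichlet principle (see~\cite{LP}), for all $f$ and all $x\ne y$ we have
\begin{equation}\label{eq:resistance}
(f(x)-f(y))^2\le R(x,y)\cE(f)\quad\text{and}\quad R(x,y)\ge\frac1{\pi(x)}.
\end{equation}
The second inequality is the first one with $f=\1_{\{x\}}$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:compare}}]
The bound on $\tq$ follows from Theorem~\ref{thm:mov} and Proposition~\ref{prop:mov} with $\alpha=1/4$.

If $\pi(f\ne0)\le r\le1/2$, then $f$ has a zero, and \eqref{eq:resistance} gives $\|f\|_2^2\le rR_*\cE(f)$. So $1/\Lambda(r)\le rR_*$ and $\tsp\le R_*$. It follows that $\tq\lesssim\thit/\kappa\le\tcov/\kappa$.

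Start from any state, and run the process for time $\tq$ and then for a further time $C\tcov/\kappa$. If $C$ is large enough, then by~\eqref{eq:product} and Lemma~\ref{lem:stationary} the walk visits every vertex with probability at least $1/2$. Repeating this trial and using the Markov property of $(X,\eta)$ bounds $\E_{x,\omega}[\taucov]$. The same argument applies to $\tau_y$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:torus}}]
A set $S\subset\Z_n^d$ with $0<|S|\le n^d/2$ has at least $c|S|^{1-1/d}$ boundary edges~\cite{BL}. By Cheeger's inequality (see~\cite{GMT}) this gives $1/\Lambda(r)\lesssim n^2r^{2/d}$. Hence both $t_0$ and $\tsp/\kappa$ are $O(n^2/\kappa)$, and Theorem~\ref{thm:compare} yields
\begin{equation}\label{eq:tqtorus}
\tq\lesssim n^2/\kappa .
\end{equation}
By Claim~\ref{cl:submult} there is $t\lesssim n^2\log(1/\epsilon)/\kappa$ with $16\sqrt{\dquen(t)}\le\epsilon^2$. Proposition~\ref{prop:all} and Markov's inequality then give $\P_\omega(\tmix(\epsilon,\eta)>t_0+t)\le\epsilon$.
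\end{proof}

Subcriticality enters only through the next two lemmas, which are proved in Section~\ref{sec:fk}. Let $\zeta\ne1$ be an $n$-th root of unity closest to $1$, and put $\psi(x)=\zeta^{x_1}$ for $x=(x_1,\dots,x_d)\in\Z_n^d$.

\begin{lemma}\label{lem:env}
In the setting of Theorem~\ref{thm:fk} we have $\tenv\le C(\log n)^C/\mu$.
\end{lemma}

\begin{lemma}\label{lem:lower}
In the setting of Theorem~\ref{thm:fk}, if $(X_0,\eta_0)$ has law $\pi\otimes\nu$, then
\[
\E\big[|\psi(X_t)-\psi(X_0)|^2\big]\le\frac{C(1+\mu t)}{n^2}\quad\text{for all }t\ge0.
\]
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:fk}}]
Recall that $\kappa\asymp\mu$. The upper bound on $\tmix$ follows from~\eqref{eq:joint}, \eqref{eq:tqtorus} and Lemma~\ref{lem:env}. Since $\tmix(\eta)\le\tmix(\epsilon,\eta)$ for $\epsilon\le1/4$, Theorem~\ref{thm:torus} shows that $\mu\tmix(\eta)/n^2$ has a uniformly exponential tail. This gives the second upper bound.

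For each $x$, at least half of the vertices $y$ satisfy $|\psi(y)-\psi(x)|\ge1$. So $|\psi(\cdot)-\psi(x)|^2$ has mean at least $1/4$ under any distribution within distance $1/4$ of $\pi$. We apply this first to the annealed law of $X_t$ and then to its quenched law. By Lemma~\ref{lem:lower},
\[
1+\mu\tmix\ge\frac{n^2}{4C}
\quad\text{and}\quad
\P_\nu(\tmix(\eta)\le t)\le\frac{4C(1+\mu t)}{n^2}.
\]
This proves both lower bounds once $n$ exceeds a constant. For the remaining values of $n$, start with all edges closed. The walk cannot move until one of the $2d$ edges at its starting point is updated, which takes an exponential time of rate $2d\mu$. Hence both quantities are at least $c/\mu$.
\end{proof}

\section{Hitting large moving sets}\label{sec:moving}
For a starting vertex $x$ and a target $A$, the \textbf{killed density} is
\[
f_t(y)=\frac{\P^\eta_x(X_t=y,\ \tau_A>t)}{\pi(y)}.
\]
Between integer times it solves $f_t'=L_{\eta_t}f_t$, and at time $k$ it is set to zero on $A_k$. It is $\cF_t$-measurable, and $\|f_t\|_1=\P_x^\eta(\tau_A>t)$.

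\begin{proof}[\textbf{Proof of Theorem~\ref{thm:mov}}]
We begin with the lower bound on $\tq$. By Claim~\ref{cl:submult} there is an integer $m$, depending only on $\alpha$, such that $k=m\tq$ satisfies $\dquen(k)\le\alpha/2$. Let $A$ be $\alpha$-large. The set $A_k$ is determined by $\eta$, so
\[
\P_{x,\omega}(X_k\in A_k)\ge\alpha-\dquen(k)\ge\alpha/2 .
\]
The same bound holds at time $(i+1)k$, conditionally on the history of $(X,\eta)$ up to time $ik$. Hence $\E_{x,\omega}[\tau_A]\le2m\tq/\alpha$.

For the upper bound, fix $x$ and $\omega$, and let $h_t$ be the density of $\P^\eta_x(X_t\in\cdot)$. Put $\theta=1/(1-\alpha)$ and
\[
A_k=\{y:\ h_k(y)\le\theta\}.
\]
Since $h_k$ has $\pi$-average $1$, we have $\pi(A_k)\ge1-1/\theta=\alpha$. Thus $A$ is an $\alpha$-large target. We claim that its killed density satisfies
\begin{equation}\label{eq:overflow}
(h_k-\theta)_+\le f_k\quad\text{for all }k\ge0 .
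\end{equation}
This is clear for $k=0$. Suppose that it holds for $k$. Then
\[
h_{k+1}-\theta=Q_{k,k+1}(h_k-\theta)\le Q_{k,k+1}f_k .
\]
Outside $A_{k+1}$ the right side equals $f_{k+1}$, and on $A_{k+1}$ the left side is non-positive. This proves~\eqref{eq:overflow}.

For $0\le u\le\theta$ we have $(u-1)_+\le\alpha u$. Hence $(u-1)_+\le\alpha u+(u-\theta)_+$ for all $u\ge0$, and so
\[
\|\P^\eta_x(X_k\in\cdot)-\pi\|=\|(h_k-1)_+\|_1\le\alpha+\P^\eta_x(\tau_A>k).
\]
Averaging over $\eta$ gives $\dquen(k)\le\alpha+\tmov(\alpha)/k$. For $k=\lceil4\tmov(\alpha)/(1-2\alpha)\rceil$ we get $2\dquen(k)\le\frac12+\alpha<1$. By Claim~\ref{cl:submult}, $\tq$ is at most $k$ times a constant depending on $\alpha$. The rounding in $k$ is harmless: the complement of a vertex of minimal degree is $\alpha$-large, so $\tmov(\alpha)\ge1$.
\end{proof}

\section{A corrected norm and a bound for $\tmov$}\label{sec:norm}
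Between integer times, $\|f_t\|_2^2$ decreases at rate $2\cE_{\eta_t}(f_t)$. This rate vanishes when $f_t$ is constant on every open cluster, which is close to the typical situation when the environment is slow. Progress is then made in short bursts, just after an edge opens. To account for these bursts we subtract from the norm a part of the loss that is about to occur. Put $\lambda=1/(4+a+b)$, so that $\kappa=a\lambda$, and define
\[
\Phi(f,\omega)=\|f\|_2^2-\lambda\cE_\omega(f),\qquad\Psi(f,\omega)=\|f\|_2^2\,\Phi(f,\omega).
\]

\begin{claim}\label{cl:phi}
We have $\frac12\|f\|_2^2\le\Phi(f,\omega)\le\|f\|_2^2$. Moreover, if $0\le g\le f$, then $\Phi(g,\omega)\le\Phi(f,\omega)$ and $\Psi(g,\omega)\le\Psi(f,\omega)$.
\end{claim}

\begin{proof}[\textbf{Proof}]
The first assertion follows from~\eqref{eq:bounded} and $\lambda\le1/4$. For the second, note that $\Phi(f,\omega)=\langle f,(I+\lambda L_\omega)f\rangle$ and that the matrix $I+\lambda L_\omega$ has non-negative entries.
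\end{proof}

With Section~\ref{sec:cover} in mind, we allow a potential $W:V\to\R$. Let $r(\omega,\omega')$ be the jump rates of $\eta$. For a function $F(f,\omega)$ that is polynomial in $f$, set
\[
\cG_WF(f,\omega)=\frac{d}{du}\Big|_{u=0}F\big(f+u(L_\omega+W)f,\omega\big)
+\sum_{\omega'}r(\omega,\omega')\big(F(f,\omega')-F(f,\omega)\big).
\]
Suppose that $f_s$ is bounded and $\cF_s$-measurable, and that $f_u'=(L_{\eta_u}+W)f_u$ on $[s,t]$. Then Dynkin's formula reads
\begin{equation}\label{eq:dynkin}
\E[F(f_t,\eta_t)]-\E[F(f_s,\eta_s)]=\int_s^t\E[\cG_WF(f_u,\eta_u)]\,du .
\end{equation}
The point of the next lemma is that its right sides contain the Dirichlet form of the whole graph.

\begin{lemma}\label{lem:drift}
In an $(a,b)$-environment, for all $f$, $\omega$ and $W$,
\begin{align}
\cG_W\Phi(f,\omega)&\le-\kappa\cE(f)+2\langle Wf,f\rangle+\tfrac14\|Wf\|_2^2,\label{eq:driftphi}\\
\cG_0\Psi(f,\omega)&\le-\kappa\|f\|_2^2\,\cE(f).\label{eq:driftpsi}
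\end{align}
\end{lemma}

\begin{proof}[\textbf{Proof}]
The derivative term in $\cG_W\Phi$ equals
\[
-2\cE_\omega(f)+2\langle Wf,f\rangle+2\lambda\langle L_\omega f,(L_\omega+W)f\rangle .
\]
By~\eqref{eq:bounded},
\[
2\langle L_\omega f,(L_\omega+W)f\rangle\le3\|L_\omega f\|_2^2+\|Wf\|_2^2\le6\cE_\omega(f)+\|Wf\|_2^2 .
\]
The assumption on the environment says that for every edge $e$,
\[
\sum_{\omega'}r(\omega,\omega')(\omega'(e)-\omega(e))\ge a-(a+b)\omega(e).
\]
The form $\cE_\omega(f)$ is a linear combination of the $\omega(e)$ with non-negative coefficients. So the jump term in $\cG_W\Phi$ is at most $-\lambda a\cE(f)+\lambda(a+b)\cE_\omega(f)$. Adding the two terms, we get
\[
\cG_W\Phi\le-\big(2-\lambda(6+a+b)\big)\cE_\omega(f)-\kappa\cE(f)+2\langle Wf,f\rangle+\lambda\|Wf\|_2^2 .
\]
Since $\lambda(6+a+b)\le3/2$ and $\lambda\le1/4$, this proves~\eqref{eq:driftphi}.

The factor $\|f\|_2^2$ does not depend on $\omega$, and hence $\cG_0\Psi=-2\cE_\omega(f)\Phi+\|f\|_2^2\,\cG_0\Phi$. Now~\eqref{eq:driftpsi} follows from~\eqref{eq:driftphi} and $\Phi\ge0$.
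\end{proof}

\begin{remark}\rm{
Correcting a norm in order to expose hidden dissipation is the standard device of hypocoercivity~\cite{V}. For walks among degenerate time-dependent conductances, Mourrat and Otto~\cite{MO} and Biskup and Rodriguez~\cite{BR} recover the full Dirichlet form by averaging in time along a fixed trajectory of the environment. Lemma~\ref{lem:drift} uses instead that an edge may open at any instant, whatever $f$ is at that instant. This is the source of the linear dependence on $a$.
}\end{remark}

We next run the spectral profile iteration of~\cite{GMT} for $\Psi$. For $1\le j\le J$ put
\[
T_j=\frac{12}{\kappa}\sum_{i=j}^J\frac1{\Lambda(2^{-i})}.
\]

\begin{lemma}\label{lem:fourth}
Consider an $(a,b)$-environment. Let $f_t$ be the killed density for any starting vertex and any target, the empty target included. Then for all $\omega$ and $1\le j\le J$,
\[
\E_\omega\big[\|f_{T_j}\|_2^4\big]\le16\cdot4^j .
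\]
\end{lemma}

\begin{proof}[\textbf{Proof}]
Let $v(t)=\E_\omega[\Psi(f_t,\eta_t)]$. By Claim~\ref{cl:phi} we have $v(t)\le\E_\omega[\|f_t\|_2^4]\le2v(t)$, and killing at integer times cannot increase $\Psi$. Therefore \eqref{eq:dynkin} and~\eqref{eq:driftpsi} give
\begin{equation}\label{eq:v}
v(t)-v(s)\le-\kappa\int_s^t\E_\omega\big[\|f_u\|_2^2\,\cE(f_u)\big]\,du\quad\text{for all }s\le t .
\end{equation}
In particular $v$ is non-increasing.

Let $f\ge0$ satisfy $\|f\|_1\le1$, and put $g=(f-2^j)_+$. Then $\pi(g\ne0)\le2^{-j}$, $\cE(g)\le\cE(f)$ and $f^2\le g^2+2^{j+1}f$. So $\cE(f)\ge\Lambda(2^{-j})(\|f\|_2^2-2^{j+1})$, which implies
\[
\|f\|_2^2\,\cE(f)\ge\Lambda(2^{-j})\left(\tfrac12\|f\|_2^4-2\cdot4^j\right).
\]
Thus the integrand in~\eqref{eq:v} is at least $2\cdot4^j\Lambda(2^{-j})$ as long as $v(u)>8\cdot4^j$. It follows that $v$ needs time at most $12/(\kappa\Lambda(2^{-j}))$ to go from at most $8\cdot4^{j+1}$ to at most $8\cdot4^j$.

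Initially $v(0)\le(\min_x\pi(x))^{-2}\le4^{J+1}$. Downward induction on $j$ gives $v(T_j)\le8\cdot4^j$, as required.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:mov}}]
Let $A$ be $\alpha$-large, and keep the notation of the last proof. For an integer $k$ the function $f_k$ vanishes on $A_k$. By the Cauchy--Schwarz inequality $\|f_k\|_1^2\le(1-\alpha)\|f_k\|_2^2$, that is, $\var_\pi(f_k)\ge\alpha\|f_k\|_2^2$.

On the interval $[k,k+1)$ the norm $\|f_t\|_2$ is non-increasing. By~\eqref{eq:bounded} we also have there
\[
\frac{d}{dt}\var_\pi(f_t)=-2\cE_{\eta_t}(f_t)\ge-4\var_\pi(f_t).
\]
Therefore $\var_\pi(f_t)\ge e^{-4}\alpha\|f_t\|_2^2$ for all $t\ge0$.

Let $m$ be a median of a function $f$ under $\pi$. Applying the definition of $\Lambda(1/2)$ to the positive and negative parts of $f-m$ gives
\[
\cE(f)\ge\Lambda(1/2)\var_\pi(f)\ge\var_\pi(f)/\tsp .
\]
Substituting these two bounds in~\eqref{eq:v}, we obtain
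\[
v(t)-v(s)\le-\beta\int_s^tv(u)\,du,\quad\text{where }\beta=\frac{\alpha\kappa}{e^4\tsp}.
\]
As $v$ is non-increasing, this implies $v(s+1/\beta)\le v(s)/2$. We know that $v(T_1)\le32$. So for all integers $i\ge0$,
\[
\P_{x,\omega}(\tau_A>T_1+i/\beta)=\E_\omega\big[\|f_{T_1+i/\beta}\|_1\big]\le\big(2v(T_1+i/\beta)\big)^{1/4}\le2^{(6-i)/4}.
\]
Summing over $i$ yields $\E_{x,\omega}[\tau_A]\le T_1+C/\beta$. Since $T_1=12\tsp/\kappa$, the proposition follows.
\end{proof}

\section{Mixing from all starting points at once}\label{sec:all}
A density that is already spread out gives little weight to the few vertices from which the walk spreads slowly. We use this observation once at each scale.

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:all}}]
Note that $t_0=T_1+\dots+T_J$. Split $[0,t_0]$ into consecutive intervals $I_J,I_{J-1},\dots,I_1$, in this order, where $I_j$ has length $T_j$. Let $h^x_t$ be the density of $\P_x^\eta(X_t\in\cdot)$. Let $K_j$ be the value of $\max_x\|h^x_t\|_2$ at the right endpoint of $I_j$, and let $K_{J+1}$ be its value at time $0$.

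For $y\in V$, let $N_j(y)$ be the $L^2$ norm of the quenched density, at the end of $I_j$, of a walk that is at $y$ at the beginning of $I_j$. By Lemma~\ref{lem:fourth} with the empty target, the conditional expectation of $\|N_j\|_4^4=\sum_y\pi(y)N_j(y)^4$, given the environment up to the beginning of $I_j$, is at most $16\cdot4^j$.

Suppose that the density of the walk at the beginning of $I_j$ is $h$. By the triangle inequality and H\"older's inequality, the $L^2$ norm of its density at the end of $I_j$ is at most
\[
\sum_y\pi(y)h(y)N_j(y)\le\|h\|_{4/3}\|N_j\|_4\le\|h\|_1^{1/2}\|h\|_2^{1/2}\|N_j\|_4 .
\]
Hence $K_j^4\le K_{j+1}^2\|N_j\|_4^4$, and so
\[
\E_\omega[K_j^4]\le16\cdot4^j\,\big(\E_\omega[K_{j+1}^4]\big)^{1/2}.
\]
Starting from $K_{J+1}^4\le4^{J+1}$, downward induction gives $\E_\omega[K_j^4]\le2^{12}\cdot16^j$. In particular $\E_\omega[K_1]\le16$.

Finally, let $D(y)\in[0,1]$ be the quenched total variation distance from $\pi$, at time $t_0+t$, of a walk that is at $y$ at time $t_0$. Then $\E[D(y)^2\mid\cF_{t_0}]\le\dquen(t)$. For every $x$,
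\[
\|\P^\eta_x(X_{t_0+t}\in\cdot)-\pi\|\le\sum_y\pi(y)h^x_{t_0}(y)D(y)\le K_1\|D\|_2 .
\]
The right side does not depend on $x$. Conditioning on $\cF_{t_0}$ shows that its mean is at most $16\sqrt{\dquen(t)}$.
\end{proof}

\section{Hitting and cover times}\label{sec:cover}
In this section $X_0$ has law $\pi$. The local time at $x$ is
\[
\ell_t(x)=\frac1{\pi(x)}\int_0^t\1(X_s=x)\,ds .
\]
Given a potential $W$, let $f_t$ now denote the solution of $f_t'=(L_{\eta_t}+W)f_t$ with $f_0\equiv1$. Then $\Phi(f_0,\omega)=1$. By the Feynman--Kac formula and Claim~\ref{cl:phi},
\begin{equation}\label{eq:fkac}
\E_{\pi,\omega}\left[\exp\left(\int_0^tW(X_s)\,ds\right)\right]=\E_\omega\big[\|f_t\|_1\big]\le\sqrt{2\,\E_\omega[\Phi(f_t,\eta_t)]}.
\end{equation}
As in~\cite{KKLV,DLP}, we bound the cover time by showing that local times at different vertices are close.

\begin{lemma}\label{lem:local}
Consider an $(a,b)$-environment, fix $t>0$ and put $Z_x=\min\{\ell_t(x),t\}$. For all $x\ne y$, all $\omega$ and all $w>0$,
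\[
\P_{\pi,\omega}(Z_x-Z_y\ge w)\le\sqrt2\exp\left(-\frac{\kappa w^2}{64\,tR(x,y)}\right).
\]
\end{lemma}

\begin{proof}[\textbf{Proof}]
We may assume that $w\le t$. Let $\rho=R(x,y)/\kappa$ and $\theta=w/(16\rho t)$, so that $\theta\rho\le1/16$. We use the potential
\[
W=\frac{\theta-2\theta^2\rho}{\pi(x)}\,\1_{\{x\}}-\frac{\theta+2\theta^2\rho}{\pi(y)}\,\1_{\{y\}}.
\]
For a function $f$ write $S=f(x)^2+f(y)^2$. The first inequality in~\eqref{eq:resistance} gives
\begin{align*}
2\langle Wf,f\rangle&=2\theta\big(f(x)^2-f(y)^2\big)-4\theta^2\rho S\\
&\le2\theta\sqrt{2SR(x,y)\cE(f)}-4\theta^2\rho S\le\kappa\cE(f)-2\theta^2\rho S .
\end{align*}
The second inequality in~\eqref{eq:resistance}, together with $\kappa\le1$, gives
\[
\tfrac14\|Wf\|_2^2\le\theta^2\left(\frac{f(x)^2}{\pi(x)}+\frac{f(y)^2}{\pi(y)}\right)\le\theta^2\rho S .
\]
Hence $\cG_W\Phi\le0$ by Lemma~\ref{lem:drift}, and the right side of~\eqref{eq:fkac} is at most $\sqrt2$.

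On the event $\{Z_x-Z_y\ge w\}$ we have $\ell_t(y)<t$ and $\ell_t(x)-\ell_t(y)\ge w$. So on this event
\begin{align*}
\int_0^tW(X_s)\,ds&=(\theta-2\theta^2\rho)\big(\ell_t(x)-\ell_t(y)\big)-4\theta^2\rho\,\ell_t(y)\\
&\ge\frac{\theta w}2-4\theta^2\rho t=\frac{w^2}{64\rho t}.
\end{align*}
The lemma now follows from Markov's inequality.
\end{proof}

We will use two known results about Talagrand's functional $\gamma_2(V,\Delta)$ of a finite metric space $(V,\Delta)$. This functional is homogeneous of degree one in $\Delta$. The first result is the generic chaining bound~\cite[Chapter~1]{T}: if a process $(Z_x)_{x\in V}$ satisfies
\[
\P(|Z_x-Z_y|\ge w)\le2\exp\left(-\frac{w^2}{2\Delta(x,y)^2}\right)\quad\text{for all }x\ne y\text{ and }w>0,
\]
then $\E[\max_{x,y}|Z_x-Z_y|]\lesssim\gamma_2(V,\Delta)$. The second is the theorem of Ding, Lee and Peres~\cite{DLP} that $\tcov\asymp\gamma_2(V,\sqrt R)^2$ for every connected graph.

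\begin{proof}[\textbf{Proof of Lemma~\ref{lem:stationary}}]
For the hitting time, take $\theta=\kappa/R_*$ and $W=-\theta\1_{\{y\}}/\pi(y)$. By~\eqref{eq:resistance} we have $\theta\le\pi(y)$ and $\|f\|_2^2\le2f(y)^2+2R_*\cE(f)$. Lemma~\ref{lem:drift} therefore gives
\[
\cG_W\Phi\le-\kappa\cE(f)-2\theta f(y)^2+\frac{\theta^2f(y)^2}{4\pi(y)}\le-\theta\big(R_*\cE(f)+f(y)^2\big)\le-\frac\theta2\,\Phi .
\]
So $\E_\omega[\Phi(f_t,\eta_t)]\le e^{-\theta t/2}$. The integral in~\eqref{eq:fkac} vanishes on $\{\tau_y>t\}$, and hence $\P_{\pi,\omega}(\tau_y>t)\le\sqrt2e^{-\theta t/4}$. As $R_*\le2\thit$, this is the first assertion.

For the cover time, note that $\min\{1,2\sqrt2e^{-s}\}\le2e^{-s/2}$ for all $s\ge0$. By Lemma~\ref{lem:local}, the process $Z$ thus satisfies the hypothesis of the chaining bound with $\Delta=8\sqrt{tR/\kappa}$. Consequently
\[
\E_{\pi,\omega}\Big[\max_{x,y}|Z_x-Z_y|\Big]\lesssim\sqrt{t\,\tcov/\kappa}.
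\]
Since $\sum_x\pi(x)\ell_t(x)=t$, some vertex has $Z_x=t$. If $\taucov>t$, then some vertex has $Z_y=0$, and the maximum above equals $t$. Markov's inequality gives the second assertion.
\end{proof}

\section{Application to the random cluster model}\label{sec:fk}
It remains to prove Lemmas~\ref{lem:env} and~\ref{lem:lower}. Fix $d\ge2$, $q\ge1$ and $p<p_c(q,d)$. Let $B_r$ be the box $\{-r,\dots,r\}^d$, which we regard as a subgraph of $\Z_n^d$ when $1\le r\le n/4$. Let $\phi_r^1$ and $\phi_r^0$ be the wired and free random cluster measures on $B_r$. We use the standard comparison of boundary conditions~\cite{G}. In particular, the restriction of $\nu$ to $B_r$ lies between $\phi^0_r$ and $\phi^1_r$ in the stochastic order.

Duminil-Copin, Raoufi and Tassion~\cite{DRT} proved that there is $c>0$ such that
\begin{equation}\label{eq:drt}
\phi_r^1(0\leftrightarrow\partial B_r)\le e^{-cr}\quad\text{for all }r\ge1.
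\end{equation}
We need two consequences. First, if $\cC(x)$ is the open cluster of $x$ in the torus, then
\begin{equation}\label{eq:moment}
\E_\nu\big[|\cC(x)|^3\big]\le C\quad\text{uniformly in }n .
\end{equation}
Second, let $e$ be an edge at $0$. Under $\phi^1_r$, condition on the set of vertices joined to $\partial B_r$. The edges that do not touch this set follow a free measure, which is dominated by $\phi_r^0$. Hence
\begin{equation}\label{eq:wsm}
\phi_r^1(e\text{ is open})-\phi_r^0(e\text{ is open})\le\phi_r^1(0\leftrightarrow\partial B_r)\le e^{-cr}.
\end{equation}

Lemma~\ref{lem:env} is known, even with $\log n$ in place of $(\log n)^C$; see Harel and Spinka~\cite{HSp} and Gheissari and Sinclair~\cite{GS}. The weaker form that we need follows quickly from the recursion of Martinelli and Olivieri~\cite{MOl}, so we recall the argument.

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:env}}]
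By rescaling time we may take $\mu=1$, and we may assume that $n$ is large. As $q\ge1$, using common update times and common uniform variables gives a coupling that preserves the order of configurations. Let $\eta^+$, $\eta^-$ and $\xi$ be coupled copies started from the all-open state, the all-closed state and $\nu$ respectively. Put
\[
\delta(t)=\P\big(\eta_t^+(e)\ne\eta_t^-(e)\big).
\]
By symmetry this does not depend on $e$, and we take $e$ to be an edge at $0$.

The probability that $\eta^+_t$ and $\eta^-_t$ differ somewhere in $B_r$ is at most $Cr^d\delta(t)$. Given that they do, monotonicity shows that they differ on $e$ at time $2t$ with probability at most $\delta(t)$.

Otherwise both agree with $\xi_t$ on $B_r$. From time $t$ onwards they then lie between the free and the wired dynamics on $B_r$ started from $\xi_t$. Unconditionally $\xi_t$ has law $\nu$. So at all later times the law of this free dynamics dominates $\phi^0_r$, and the law of this wired dynamics is dominated by $\phi_r^1$. By~\eqref{eq:wsm} the two differ on $e$ with probability at most $e^{-cr}$. We conclude that
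\begin{equation}\label{eq:rec}
\delta(2t)\le Cr^d\delta(t)^2+e^{-cr}\quad\text{for }1\le r\le n/4 .
\end{equation}

Choose $\epsilon_0\in(0,1)$ so small that for every $\epsilon\le\epsilon_0$ the radius $r=\lceil2c^{-1}\log(1/\epsilon)\rceil$ satisfies $Cr^d\epsilon^2+e^{-cr}\le\epsilon^{3/2}$. This radius is at most $n/4$ when $\epsilon\ge n^{-d-1}$. For such $\epsilon$, \eqref{eq:rec} shows that $\delta(t)\le\epsilon$ implies $\delta(2t)\le\epsilon^{3/2}$.

To start the recursion, fix $r_0$ with $e^{-cr_0}<\epsilon_0$. We bound $\eta^+$ from above by the wired dynamics on $B_{r_0}$, and $\eta^-$ from below by the free one. These two chains do not depend on $n$, and they converge to $\phi^1_{r_0}$ and $\phi^0_{r_0}$. By~\eqref{eq:wsm} there is thus a time $s_0$, independent of $n$, with $\delta(s_0)\le\epsilon_0$.

It follows that $\delta(2^ks_0)\le n^{-d-1}$ for some $k\lesssim\log\log n$. A union bound over the $dn^d$ edges shows that all copies have coalesced by time $2^ks_0$ with probability at least $3/4$.
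\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:lower}}]
The values of $\psi$ at neighbouring vertices differ by at most $7/n$. Let $g(x,\omega)$ be the average of $\psi$ over the cluster of $x$ in $\omega$. Then
\begin{equation}\label{eq:gpsi}
|g(x,\omega)-\psi(x)|\le7|\cC(x)|/n .
\end{equation}
Steps of the walk do not change $g(X_t,\eta_t)$. For an edge $uv$ let $K_{uv}=\cC(u)\cup\cC(v)$, which is a connected subset of the torus. Changing the state of $uv$ affects $g(x,\omega)$ only if $x\in K_{uv}$, and then by at most $7|K_{uv}|/n$.

The chain $(X,\eta)$ is reversible with respect to $\pi\otimes\nu$. By the above and~\eqref{eq:moment}, its Dirichlet form $\mathcal D$ satisfies
\[
\mathcal D(g)\le\frac{\mu}{n^d}\sum_{uv\in E}\frac{49\,\E_\nu[|K_{uv}|^3]}{n^2}\lesssim\frac{\mu}{n^2}.
\]
The spectral theorem and the inequality $1-e^{-s}\le s$ give
\[
\E\big[|g(X_t,\eta_t)-g(X_0,\eta_0)|^2\big]\le2t\,\mathcal D(g)\lesssim\frac{\mu t}{n^2}.
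\]
To finish, we apply~\eqref{eq:gpsi} and~\eqref{eq:moment} at times $0$ and $t$.
\end{proof}

\section{Examples and Questions}
The first example shows that the sets in Theorem~\ref{thm:mov} have to move. The second shows that the factor $1/\kappa$ in Theorem~\ref{thm:compare} is needed on every graph. The third shows that the walk can mix long before its environment does.

\begin{example}\label{ex:matching}\rm{Random matchings.
\newline
Let $G$ be the complete graph on an even number $n$ of vertices. The open edges form a perfect matching, which is resampled uniformly at rate $\mu\le1/n$. Fix a set $S$ with $\pi(S)\ge\alpha$, and suppose that the walk is outside $S$. After a resampling it is matched to a vertex of $S$ with probability at least $\alpha$. It then crosses that edge before the next resampling with probability at least $1/2$. So $S$ is hit in expected time $O(1/(\alpha\mu))$.

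On the other hand, after $k$ resamplings the quenched law is supported on at most $2^{k+1}$ vertices. Hence $\tq\ge c(\log n)/\mu$ for large $n$.
}\end{example}

\begin{example}\rm{A global switch.
\newline
On any graph, let all edges open together at rate $a\le1$ and close together at rate $1$. The walk is then a continuous time simple random walk whose clock stops while the edges are closed. If the edges are initially open, all expected hitting and cover times are multiplied by exactly $1+1/a$, which is of order $1/\kappa$.
}\end{example}

\begin{example}\rm{A discontinuous phase transition.
\newline
Take the dynamical random cluster model on $\Z_n^2$ with $q>4$, $p=p_c(q,2)$ and $\mu\le1$. Gheissari and Lubetzky~\cite{GL} showed that $\mu\tenv$ grows exponentially in $n$. By~\eqref{eq:joint}, so does $\mu\tmix$. Theorem~\ref{thm:torus} nevertheless gives $\E_\omega[\tmix(\eta)]\lesssim n^2/\mu$ for every initial configuration $\omega$.
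}\end{example}

\begin{question}\rm{
Lemma~\ref{lem:drift} uses that edges open at unpredictable times. Suppose instead that the edges of $\Z_n^d$ follow a deterministic schedule in which, during every time interval of length $1/\mu$, each edge stays open throughout some interval of length $1$. Must the walk mix in time $O(n^2/\mu)$?
}\end{question}

\end{document}
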